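\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Frucht's theorem in permutational categories]{The permutational categories in which Frucht's theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that if every finite group acts faithfully on some finite connected object of a permutational category, then every finite group is the full automorphism group of infinitely many such objects. The same condition is equivalent to the realisation of all countably based profinite groups, to the realisation of all finite categories of epimorphisms, and to the existence of a non-abelian free profinite subgroup in the profinite completion of the parent group. The proof rests on a theorem about finite groups: if $G$ has a section $A_n$, then every group of order at most $n/27000$ has the form $N_G(M)/M$. There are applications to dessins d'enfants, subgroup growth, mapping class groups and the weak inverse Galois problem.
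\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Frucht's theorem of 1939~\cite{Fru}, that each finite group is the automorphism group of a finite graph, has analogues in many categories whose objects are permutation representations of a fixed group. There are such results for number fields, by Fried and Koll\'ar~\cite{FK} in 1978 (see also~\cite{Fri}); for oriented maps and hypermaps, by Cori and Mach\`\i~\cite{CM} in 1982; for coverings of certain hyperbolic orbifolds, and hence for compact hyperbolic manifolds of each dimension, by Belolipetsky and Lubotzky~\cite{BL} in 2005; for finite extensions of a Hilbertian field, by Legrand and Paran~\cite{LP} in 2018; and for hypermaps of each hyperbolic type, by Jones~\cite{Jon} in the same year.

In each case it is comparatively easy to find an object on which a given group acts. The work lies in excluding further automorphisms, and this is done by an argument adapted to the category. Our purpose is to show that this second step can always be carried out, and thus to determine all the categories of this kind in which Frucht's theorem holds.

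As in~\cite{Jon}, a {\em permutational category\/} $\mathfrak C$ is one which can be identified with the category of permutation representations of a {\em parent group\/} $\Gamma$. We also allow $\Gamma$ to be profinite, in which case representations are continuous and subgroups are closed. The connected objects are the transitive representations, and the one with point stabiliser $M$ has automorphism group $N_\Gamma(M)/M$. Jones says that $\mathfrak C$ and $\Gamma$ have the {\em finite automorphism realisation property\/} (FARP) if each finite group is isomorphic to the automorphism group of a finite connected object; in~\cite{BGK} such groups $\Gamma$ are called {\em telescopic}. For this it is clearly necessary that $\Gamma$ should {\em involve\/} every finite group, meaning that each finite group is a quotient of a subgroup of finite index.

Let $\widehat\Gamma$ denote the profinite completion of $\Gamma$, with $\widehat\Gamma=\Gamma$ if $\Gamma$ is profinite. Our main result is the following.

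\begin{theo}\label{main}
For a permutational category $\mathfrak C$ with parent group $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] Every finite group embeds in the automorphism group of some finite connected object; that is, $\Gamma$ involves every finite group.
\item[(b)] $\mathfrak C$ has the FARP.
\item[(c)] Every finite category in which all morphisms are epimorphisms is equivalent to a full subcategory of the category of finite connected objects of $\mathfrak C$.
\item[(d)] Every countably based profinite group is isomorphic to $N_{\widehat\Gamma}(M)/M$ for some closed subgroup $M$ of $\widehat\Gamma$.
\item[(e)] $\widehat\Gamma$ has a closed subgroup which is free profinite of rank $2$.
\end{itemize}
When these hold, each group in {\rm(b)} is realised by infinitely many non-isomorphic objects, and each group in {\rm(d)} by at least $2^{\aleph_0}$ conjugacy classes of subgroups.
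\end{theo}

The restriction in (c) cannot be removed, since all morphisms between connected objects are surjective.

Property (b) was previously known under stronger hypotheses. Belolipetsky and Lubotzky~\cite{BL} proved it, by counting subgroups, for finitely generated groups which are {\em large}, that is, which have a subgroup of finite index mapping onto a non-abelian free group. Explicit constructions were given for triangle groups in~\cite{Jon}, and for free products of cyclic groups in~\cite{BGK}. Deschamps and Legrand~\cite{DL} treated certain extensions of direct powers of a simple group. More recently Entin and Tsang~\cite{ET}, answering a question of M\"uller, showed that each finite group has the form $N(M)/M$ in all sufficiently large symmetric and alternating groups. This gives (b) when $\Gamma$ has infinitely many such quotients~\cite{Ent}. We extend their theorem to all finite groups with a large alternating section:

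\begin{theo}\label{finite}
Let $A$ and $G$ be finite groups. If $G$ involves the alternating group $A_n$, where $n\ge 27000\,|A|$, then $A\cong N_G(M)/M$ for some subgroup $M$ of $G$.
\end{theo}

Apart from the constant, which we have not tried to optimise, this bound is best possible, since $A_n$ involves no group of prime order greater than $n$. Here are some consequences of Theorem~\ref{main}.

\begin{coro}\label{apps}
{\rm(a)} Every finitely generated group with superexponential subgroup growth has the FARP.

{\rm(b)} For each $g\ge3$, every finite group is the outer automorphism group of infinitely many non-isomorphic subgroups of finite index in the extended mapping class group of the closed orientable surface of genus $g$.

{\rm(c)} Let $K$ be any field. Every finite group is isomorphic to $\Aut(E/K)$ for some finite separable extension $E/K$ if and only if every finite group is a Galois group over some finite separable extension of $K$.

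{\rm(d)} The automorphism groups of the algebraic extensions of $\mathbb Q$ are precisely the countably based profinite groups.

{\rm(e)} Every finite category in which all morphisms are epimorphisms is equivalent to a full subcategory of the dessins d'enfants of any given hyperbolic type. Its opposite is equivalent to a full subcategory of the number fields.
\end{coro}

Part (c) characterises the fields over which the weak inverse Galois problem, studied in~\cite{DL,Ent,LP}, has a positive answer.

The difficulty in Theorem~\ref{main} is that a normaliser can grow when the ambient group is enlarged. We therefore work with {\em rigid\/} sections, whose defining property passes along chains of sections. In \S\ref{simple} we obtain $A$ as a rigid section of a symmetric group, and this as a rigid section of any simple group of large rank. Only this last step uses the classification of finite simple groups. In \S\ref{chief} we pass from a simple group to a chief factor of an arbitrary finite group, and in \S\ref{profinite} we use infinitely many chief factors at once. Finite categories are dealt with in \S\ref{categories}, and the proofs are completed in \S\ref{proofs}.

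Condition (d) is different from the countable automorphism realisation property of~\cite{Jon}, which concerns subgroups of infinite index in $\Gamma$ itself; we make no claim about that property, or about Conjecture~4 of~\cite{Jon}. Our problem also differs from that of Poto\v cnik~\cite{Pot}, who prescribes the normaliser itself in non-euclidean crystallographic and virtually free groups. He too controls normalisers by means of non-abelian chief factors.

\section{Permutational categories}\label{permcats}

Groups act on the right, and $x^g=g^{-1}xg$. From now on $G$ is a profinite group, possibly finite; subgroups of profinite groups are closed, and homomorphisms between them are continuous. Let $\Orb(G)$ be the category of coset spaces $U\backslash G$, where $U$ is an open subgroup. A morphism $U\backslash G\to V\backslash G$ is determined by the image of $U$, which can be any coset $Vg$ such that $U\le V^g$. If $\mathfrak C$ has parent group $\Gamma$, then its finite connected objects form a category equivalent to $\Orb(\widehat\Gamma)$. We have three examples in mind; for others see~\cite[\S2]{Jon}.

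\smallskip\noindent{\bf 1.} Oriented hypermaps of type $(p,q,r)$ have parent group the triangle group $\Delta(p,q,r)$, and the finite connected objects are the dessins of that type. If $p^{-1}+q^{-1}+r^{-1}<1$, so that the type is hyperbolic, then this group is large and therefore involves every finite group.

\smallskip\noindent{\bf 2.} The coverings of a connected manifold or orbifold have its fundamental group as parent group. Automorphisms are covering transformations.

\smallskip\noindent{\bf 3.} Let $\widetilde K/K$ be a Galois extension with group $G$. The fixed field $E$ of a subgroup $M$ has $\Aut(E/K)\cong N_G(M)/M$. The finite subextensions, with their $K$-embeddings, form a category equivalent to the opposite of $\Orb(G)$.

\smallskip

A {\em section\/} of $G$ is a quotient $W/L$, where $L\trianglelefteq W\le G$, and $G$ {\em involves\/} the groups isomorphic to its sections. If $W/L$ is finite, then some open normal subgroup $K$ satisfies $K\cap W\le L$, so $W/L\cong WK/LK$ is a section of the finite group $G/K$. Thus this usage agrees with that in \S\ref{intro}. We will often use the following standard fact:
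\begin{equation}\label{simplefact}
\text{if $K\trianglelefteq G$, a finite simple group involved in $G$ is involved in $K$ or in $G/K$.}
\end{equation}

\section{Preliminary results}\label{prelim}

Let us call a section $W/L$ of $G$ {\em rigid\/} if
\[g\in G\ \text{ and }\ L^g\le W\quad\Longrightarrow\quad g\in W.\]
In the language of local group theory, $W=N_G(L)$ and $L$ is weakly closed in $W$.

\begin{lemm}\label{rigid}
Let $W/L$ be a rigid section of $G$.

{\rm(a)} If $L\le U\le W$ then $N_G(U)\le W$; in particular $N_G(L)=W$. Two subgroups between $L$ and $W$ which are conjugate in $G$ are conjugate in $W$.

{\rm(b)} If $L\le L'\trianglelefteq W'\le W$, and $(W'/L)/(L'/L)$ is a rigid section of $W/L$, then $W'/L'$ is a rigid section of $G$.

{\rm(c)} If $L$ is open, then $\Orb(W/L)$ is equivalent to a full subcategory of $\Orb(G)$.
\end{lemm}

\begin{proof}
If $U$ and $V$ lie between $L$ and $W$, and $U^g\le V$, then $L^g\le W$ and so $g\in W$. This proves (a). It also shows that the cosets $Vg$ with $U\le V^g$ all lie in $W$, so the morphisms $U\backslash G\to V\backslash G$ correspond to the morphisms $U\backslash W\to V\backslash W$, compatibly with composition. This proves (c). In (b), if $(L')^g\le W'$ then $g\in W$ as above, and rigidity in $W/L$ gives $g\in W'$.
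\end{proof}

Every quotient $G/K$ is trivially a rigid section of $G$. By (b), therefore, rigid sections lift from quotients of $G$, and quotients of rigid sections are rigid. For a subgroup $B$ of a group $Y$, let $\diag B$ denote its diagonal copy in a direct power $Y^k$.

\begin{lemm}\label{diagonal}
If $B/D$ is a rigid section of $Y$, and $C_Y(D)=1$, then $\diag B/\diag D$ is a rigid section of $Y^k$.
\end{lemm}

\begin{proof}
If $(y_1,\ldots,y_k)$ conjugates $\diag D$ into $\diag B$, then $d^{y_i}=d^{y_1}\in B$ for all $d\in D$ and all $i$. Hence $y_i=y_1$ since $C_Y(D)=1$, and $y_1\in B$ by rigidity.
\end{proof}

The same idea applies to inverse limits.

\begin{lemm}\label{limit}
Every countably based profinite group $P$ is isomorphic to a rigid section of the cartesian product of a sequence of finite groups.
\end{lemm}

\begin{proof}
Write $P=\varprojlim P_i$, for finite groups $P_i$ $(i\ge1)$ and epimorphisms $P_{i+1}\to P_i$. Then $P_i$ acts faithfully, by right multiplication, on the disjoint union $X_i$ of $P_1,\ldots,P_i$. Form the wreath product $B_i=D_i\rtimes P_i$, with base group $D_i=(S_3)^{X_i}$. The action is faithful and $S_3$ has trivial centre, so $C_{B_i}(D_i)=1$.

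The inclusion $X_i\subset X_{i+1}$ and the map $P_{i+1}\to P_i$ induce an epimorphism $\phi_i:B_{i+1}\to B_i$ taking $D_{i+1}$ onto $D_i$. The subgroups $B=\varprojlim B_i$ and $D=\varprojlim D_i$ of $\prod B_i$ satisfy $B/D\cong P$. Suppose that $b=(b_i)\in\prod B_i$ conjugates $D$ into $B$. Since $D$ projects onto each $D_i$, the elements $\phi_i(b_{i+1})$ and $b_i$ induce the same automorphism of $D_i$. They are therefore equal, so $b\in B$.
\end{proof}

\section{Rigid sections of symmetric and simple groups}\label{simple}

\begin{prop}\label{symmetric}
Let $A$ be a finite group, and let $m=270|A|$. Then $S_m$ has a rigid section $B/D\cong A$ such that $C_{S_m}(D)=1$.
\end{prop}

\begin{proof}
By a theorem of Babai~\cite{Bab}, each finite group other than $Q_8$, $C_2^2$, $C_2^3$, $C_2^4$ and $C_3^2$ is the full automorphism group of a directed graph on whose vertices it acts regularly. Choose such a digraph for $A'=A\times C_5$, with vertex set $X$, and write $v\to w$ for its arcs. It is connected, since otherwise some non-identity automorphism would fix a vertex. For $t=1,\ldots,4$ let $\Lambda_t=X\times\{t\}\times\F_3$, a set of size $15|A|$, and let
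\[\Pi=\Sym(\Lambda_1)\times\cdots\times\Sym(\Lambda_4).\]

\smallskip\noindent{\sl Step 1: $\Pi$ is a rigid section of $S_m$.}
Since $m=(3+4+5+6)\cdot15|A|$, we can partition $m$ points into blocks, with those of size $t+2$ indexed by $\Lambda_t$. Let $W_0$ be the stabiliser of this partition in $S_m$, and $L_0$ the subgroup fixing each block setwise. Then $W_0/L_0\cong\Pi$. Each block has at least three points, so $C_{S_m}(L_0)=1$.

The group $L_0$ is generated by transpositions, and it contains every transposition in $W_0$. Thus if $L_0^g\le W_0$ then $L_0^g=L_0$, so $g$ permutes the orbits of $L_0$ and hence lies in $W_0$.

\smallskip\noindent{\sl Step 2: $A'$ is a rigid section of $\Pi$.}
Let $I=X\times\{1,2,3,4\}$, so that $\Pi$ acts on $I\times\F_3$. Given $a,b\in\F_3^X$, define a word $c=c_{a,b}\in\F_3^I$ by
\[\begin{aligned}
c(v,1)&=a(v),&\qquad c(v,3)&=a(v)+b(v),\\
c(v,2)&=b(v),& c(v,4)&=b(v)+\sum_{w:\,v\to w}a(w).
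\end{aligned}\]
These words form a subspace $C$ of $\F_3^I$. Let $D_1\le\Pi$ consist of the permutations
\[(i,x)\mapsto(i,\varepsilon x+c(i))\qquad(\varepsilon=\pm1,\ c\in C).\]
The group $A'$ acts on $I\times\F_3$ through its action on $X$. It preserves $C$, so it normalises $D_1$, and we put $B_1=D_1\rtimes A'$.

Suppose that $g\in\Pi$ and $D_1^g\le B_1$. The group $D_1$ is generated by its elements with $\varepsilon=-1$, all of which have fixed points. The elements of $B_1\setminus D_1$ have none, since $A'$ acts semiregularly on $I$. Hence $g$ normalises $D_1$, and so it permutes the orbits $\{i\}\times\F_3$ of $D_1$. Every permutation of $\F_3$ is affine, so $g$ has the form
\[(v,t,x)\mapsto\bigl(v\pi_t,\ t,\ \varepsilon_{v,t}\,x+u(v,t)\bigr),\]
with $\pi_t\in\Sym(X)$, $\varepsilon_{v,t}=\pm1$ and $u\in\F_3^I$.

Now $g$ conjugates the translation by $c_{a,b}$ to a translation in $D_1$, say by $c_{a',b'}$, where
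\[c_{a',b'}(v\pi_t,t)=\varepsilon_{v,t}\,c_{a,b}(v,t).\]
The cases $t=1,2$ give $a'(v\pi_1)=\varepsilon_{v,1}a(v)$ and $b'(v\pi_2)=\varepsilon_{v,2}b(v)$. Since $a$ and $b$ are arbitrary, the case $t=3$ forces $\pi_1=\pi_2=\pi_3$ and $\varepsilon_{v,1}=\varepsilon_{v,2}=\varepsilon_{v,3}$. Call these $\pi$ and $\varepsilon_v$. In the case $t=4$, the terms in $b$ give $\pi_4=\pi$ and $\varepsilon_{v,4}=\varepsilon_v$, and the terms in $a$ then give
\[\sum_{w:\,v\pi\to w\pi}\varepsilon_w\,a(w)=\varepsilon_v\sum_{w:\,v\to w}a(w)\qquad\text{for all $v$ and $a$.}\]
Thus $\pi$ is an automorphism of the digraph, so $\pi\in A'$. Moreover $\varepsilon_v=\varepsilon_w$ whenever $v\to w$, so $\varepsilon_v$ is constant by connectedness.

After multiplying $g$ by an element of $B_1$ we may therefore assume that it is a translation $(i,x)\mapsto(i,x+u(i))$. It then conjugates $(i,x)\mapsto(i,-x)$ to $(i,x)\mapsto(i,-x+2u(i))$, so $u\in C$ and $g\in D_1$. This shows that $B_1/D_1\cong A'$ is rigid in $\Pi$.

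\smallskip

Finally, let $B$ and $D$ be the inverse images in $W_0$ of $B_1$ and $D_1C_5$. By Lemma~\ref{rigid}(b), $B/D\cong A$ is rigid in $S_m$. Since $D\ge L_0$, its centraliser is trivial.
\end{proof}

\begin{prop}\label{simpleprop}
Let $m\ge270$, and let $T$ be a finite simple group which involves $A_n$, where $n\ge100m$. Then $T$ has a rigid section $H/R\cong S_m$ such that every automorphism of $T$ sends the pair $(H,R)$ to a pair conjugate to it in $T$.
\end{prop}

\begin{proof}
We first show that if $A_n$ is involved in ${\rm GL}_d(\F)$, where $\F$ is a finite field, then $d\ge10m$. Choose $r\in\{3,5\}$ different from the characteristic. Since $A_n$ contains $C_r^{20m}$, some $r$-subgroup of ${\rm GL}_d(\F)$ maps onto $C_r^{20m}$. This subgroup is monomial over the algebraic closure of $\F$, so it is an extension of a diagonal group by a subgroup of $S_d$. Each of these can be generated by $d$ elements, so $20m\le2d$.

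The exceptional groups of Lie type, including the Tits group, are involved in groups ${\rm GL}_{248}(\F)$, and the sporadic groups are smaller than $A_n$. By the classification, $T$ is therefore alternating of degree $d\ge n$, or classical with a natural module of dimension $d\ge10m$.

\smallskip\noindent{\sl Case 1: $T=A_d$.}
Here we argue much as in~\cite{ET}. Let $H$ and $R$ be the setwise and pointwise stabilisers of a set of $m$ points, so that $H/R\cong S_m$. The remaining $d-m>m$ points form an orbit of $R$ and of $H$. If $R^g\le H$ then $g$ must preserve this orbit, so $g\in H$. The assertion about automorphisms holds since $\Aut T=S_d$ and $A_d$ is transitive on the $m$-element sets.

\smallskip\noindent{\sl Case 2: $T$ is classical.}
We use the basic facts in~\cite[Ch.~2]{KL}. Write $T=\Omega/Z$, where $\Omega=\Omega(V)$ is the special linear, special unitary, symplectic or derived orthogonal group of a $d$-dimensional space $V$, and $Z$ is its group of scalars. Orthogonal groups of odd dimension in characteristic $2$ are treated as symplectic. Let $I(V)$ be the full isometry group, or ${\rm GL}(V)$ in the linear case.

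By a {\em frame\/} we mean an ordered decomposition
\[V=V_0\oplus V_1\oplus\cdots\oplus V_m\]
with $\dim V_i=6$ for $i\ge1$. When there is a form, we require the sum to be orthogonal, and each $V_i$ with $i\ge1$ to be an orthogonal sum of three hyperbolic planes. Frames exist since the Witt index is at least $(d-2)/2\ge3m$. Note that $\dim V_0\ge4m>6$.

By Witt's lemma, or by linear algebra in the linear case, $I(V)$ is transitive on frames. The quotient $I(V)/\Omega$ is detected by the determinant, the spinor norm or the Dickson invariant, and these take all their values on $I(V_0)$. Hence $I(V)=I(V_0)\Omega$, so $\Omega$ is also transitive on frames.

Fix a frame. Let $\widetilde H\le\Omega$ be the stabiliser of the set $\{V_0,\ldots,V_m\}$, and let $\widetilde R$ be the subgroup leaving each $V_i$ invariant. Reordering $V_1,\ldots,V_m$ gives another frame, so $\widetilde H/\widetilde R\cong S_m$.

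Now $\widetilde R$ contains $E=\Omega(V_0)\times\cdots\times\Omega(V_m)$. Each factor $\Omega(V_i)$ is quasisimple and irreducible on $V_i$. It is generated by its long root elements $x$, and these satisfy $\dim V(x-1)\le2$. On the other hand, an element $y\in\widetilde H\setminus\widetilde R$ moves some $V_i$ to a different summand, so $y-1$ is injective on $V_i$ and $\dim V(y-1)\ge6$.

It follows that if $g\in\Omega$ and $\widetilde R^g\le\widetilde H$, then $E^g\le\widetilde R$, so each subspace $V_jg^{-1}$ is $E$-invariant. The $V_i$ are mutually non-isomorphic irreducible $E$-modules, so each $V_jg^{-1}$ is a sum of some of them. Since $V$ is the direct sum of the $m+1$ non-zero subspaces $V_jg^{-1}$, each of these is a single $V_i$, and hence $g\in\widetilde H$. As $Z\le\widetilde R$, the groups $H=\widetilde H/Z$ and $R=\widetilde R/Z$ give a rigid section of $T$.

Since $d>8$, \cite[Theorem~2.1.4]{KL} shows that $\Aut T$ is generated by the automorphisms induced by semisimilarities of $V$ (by invertible semilinear maps in the linear case), together with the inverse-transpose automorphism in the linear case. The former send frames to frames, and $\Omega$ is transitive on frames. The latter preserves $H$ and $R$ if it is defined by a basis adapted to our frame. Hence all automorphisms preserve the conjugacy class of $(H,R)$.
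\end{proof}

\section{The proof of Theorem~\ref{finite}}\label{chief}

We now induce these sections from a simple group to a group having a power of it as a normal subgroup. This technique is familiar from the study of maximal subgroups~\cite{AS,GK}. The point here is that, by taking a diagonal, we can preserve both the quotient and its rigidity.

\begin{prop}\label{chiefprop}
Let $A$ and $G$ be finite groups, and let $J$ be a minimal normal subgroup of $G$ which involves $A_n$, where $n\ge27000|A|$. Then $G$ has a section $W/L\cong A$ such that $LJ=G$ and
\begin{equation}\label{strong}
g\in G\ \text{ and }\ (L\cap J)^g\le W\quad\Longrightarrow\quad g\in W.
\end{equation}
In particular, $W/L$ is rigid.
\end{prop}

\begin{proof}
We have $J=T^k$ for some simple group $T$, which involves $A_n$ by~(\ref{simplefact}). Let $m=270|A|$. Take $B/D\cong A$ in $S_m$ as in Proposition~\ref{symmetric}, and $H/R\cong S_m$ in $T$ as in Proposition~\ref{simpleprop}. Then $H^k/R^k\cong(S_m)^k$ is a rigid section of $J$.

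Every automorphism of $J$ is a permutation of the coordinates composed with automorphisms of the factors, so it sends $(H^k,R^k)$ to a pair conjugate to it in $J$. By the Frattini argument, the stabiliser $N$ of this pair in $G$ satisfies $NJ=G$. By rigidity, $N\cap J=H^k$.

The group $N$ acts by conjugation on $H^k/R^k=(S_m)^k$, permuting the $k$ factors. Since $S_m$ has trivial centre and no outer automorphisms, this gives a homomorphism
\[\rho:N\to S_m\wr S_k\]
whose restriction to $H^k$ is the natural map onto the base group $(S_m)^k$. Thus $\rho(N)=(S_m)^k\rtimes Q$ for some group $Q\le S_k$ of coordinate permutations. Since $Q$ centralises $\diag S_m$, we can define
\[W=\rho^{-1}(\diag B\times Q),\qquad L=\rho^{-1}(\diag D\times Q).\]
Then $W/L\cong B/D\cong A$. Moreover $LH^k=N$, so $LJ=G$.

The subgroups $W\cap J$ and $L\cap J$ are the inverse images in $H^k$ of $\diag B$ and $\diag D$. By Lemmas~\ref{diagonal} and~\ref{rigid}(b), they form a rigid section of $J$. Suppose that $(L\cap J)^g\le W$, and write $g=lj$ with $l\in L$ and $j\in J$. Then $(L\cap J)^j=(L\cap J)^g\le W\cap J$, so $j\in W\cap J$ and hence $g\in W$.
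\end{proof}

To prove Theorem~\ref{finite}, note that by~(\ref{simplefact}) some chief factor $J/K$ of $G$ involves $A_n$. Proposition~\ref{chiefprop} gives a rigid section of $G/K$ isomorphic to $A$. This lifts to a rigid section $W/M$ of $G$, and $N_G(M)/M=W/M\cong A$ by Lemma~\ref{rigid}(a).\qed

\section{Rigid sections of profinite groups}\label{profinite}

The condition $LJ=G$ makes the sections obtained from different chief factors independent, so that infinitely many of them can be combined.

\begin{theo}\label{sections}
Let $G$ be a profinite group which involves every finite group, let $\Delta$ be an open normal subgroup of $G$, and let $P$ be a countably based profinite group. Then $G$ has a rigid section $W/L\cong P$ such that $L\Delta=G$. If $P$ is finite, then $L$ can be taken to be open.
\end{theo}

\begin{proof}
Let $A$ be any finite group, and $K$ any open normal subgroup of $G$. Choose $n\ge27000|A|$ with $|A_n|>|G:K|$, and choose a finite quotient $G/K''$ which involves $A_n$, with $K''\le K$. By~(\ref{simplefact}), $A_n$ is involved in $K/K''$, and hence in a chief factor $J/K'$ of $G$ with $K''\le K'<J\le K$. Applying Proposition~\ref{chiefprop} to $G/K'$ and taking inverse images, we obtain a section $W/L\cong A$ of $G$ which satisfies $K'\le L$, $LJ=G$ and~(\ref{strong}). With $K=\Delta$, this proves the theorem for finite $P$.

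In general, by Lemmas~\ref{limit} and~\ref{rigid}(b), we may assume that $P=\prod_{i\ge1}B_i$ with each $B_i$ finite. Repeating the construction gives open normal subgroups
\[\Delta=K_0\ge J_1>K_1\ge J_2>K_2\ge\cdots\]
and sections $W_i/L_i\cong B_i$ such that $K_i\le L_i$, $L_iJ_i=G$, and~(\ref{strong}) holds for $W_i$, $L_i$ and $J_i$. Let $W=\bigcap W_i$ and $L=\bigcap L_i$. We claim that, for any $g_1,g_2,\ldots\in G$ and any $i\ge0$,
\begin{equation}\label{indep}
\text{if $g\in L_hg_h$ for $1\le h\le i$, then $gK_i$ meets $\textstyle\bigcap_{h\ge1}L_hg_h$.}
\end{equation}
Indeed, $J_{i+1}$ is normal and $L_{i+1}J_{i+1}=G$, so there is some $x\in J_{i+1}$ with $gx\in L_{i+1}g_{i+1}$. This element $x$ lies in the normal subgroup $K_i$, which is contained in $L_1,\ldots,L_i$, so $gx$ still lies in $L_hg_h$ for $h\le i$. Continuing in this way, we see that $gK_i$ meets each finite intersection of the cosets $L_hg_h$. The claim follows by compactness.

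Taking $i=0$ and all $g_h=1$ in~(\ref{indep}) gives $L\Delta=G$. Taking $i=0$ and arbitrary $g_h\in W_h$ shows that the natural map $W\to\prod W_h/L_h$ is onto. Its kernel is $L$, so $W/L\cong P$.

Finally, for $i\ge1$ the subgroup $L_i\cap J_i$ is contained in each of $L_1,\ldots,L_i$, so~(\ref{indep}) with all $g_h=1$ gives $L_i\cap J_i\le LK_i$. If $L^g\le W$, it follows that
\[(L_i\cap J_i)^g\le L^gK_i\le W_i,\]
so $g\in W_i$ by~(\ref{strong}). This holds for all $i$, so $g\in W$. Thus $W/L$ is rigid.
\end{proof}

\section{Embedding all finite categories}\label{categories}

For Theorem~\ref{main}(c) we need the following result. Its proof adapts the method of valuation functions, which is used in~\cite{HKN} to extend partial automorphisms of finite structures.

\begin{prop}\label{catprop}
Let $\mathfrak K$ be a finite category in which all morphisms are epimorphisms. Then $\mathfrak K$ is equivalent to a full subcategory of $\Orb(B)$ for some finite group $B$.
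\end{prop}

\begin{proof}
We compose morphisms from left to right, so the hypothesis is that $fh=fh'$ implies $h=h'$. The endomorphisms of each object therefore form a group. We may assume that distinct objects are non-isomorphic. They can then be totally ordered so that $\Hom(x,y)\ne\emptyset$ implies $y\le x$.

Let $Z$ be a set with three times as many elements as $\mathfrak K$ has morphisms. For each object $x$, let $F(x)$ be the set of all functions $\varphi$ from the set of morphisms with domain $x$ to $Z$. If $f\in\Hom(x,y)$, define $\varphi f\in F(y)$ by $(\varphi f)(h)=\varphi(fh)$. This makes $F$ a functor from $\mathfrak K$ to finite sets. Let $B$ be its finite group of natural automorphisms.

Let $E(x)$ consist of those $\varphi\in F(x)$ such that, for each object $z$, the map $f\mapsto\varphi f$ is injective on $\Hom(x,z)$. This set is $B$-invariant. It contains all injective functions $\varphi$, since $(\varphi f)(1_z)=\varphi(f)$, so it is non-empty. Each $f\in\Hom(x,y)$ maps $E(x)$ into $E(y)$, because $f$ is an epimorphism, and distinct morphisms induce distinct maps. Thus $E$ is a faithful functor from $\mathfrak K$ to finite $B$-sets. We must show that each $E(x)$ is transitive and that $E$ is full.

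\smallskip\noindent{\sl Step 1: Elements of $B$.}
Define the {\em boundary\/} of $\varphi\in F(z)$ to be its restriction to the morphisms with codomain less than $z$. Call a permutation $\sigma$ of $F(z)$ {\em admissible\/} if it commutes with $\Aut z$ and leaves the boundary of each element unchanged. For such a $\sigma$, and for $\varphi\in F(x)$, define $\varphi^{\tilde\sigma}\in F(x)$ by
\[\varphi^{\tilde\sigma}(f)=\begin{cases}(\varphi f)^\sigma(1_z)&\text{if $f$ has codomain $z$,}\\ \varphi(f)&\text{otherwise.}\end{cases}\]
The definition gives $\varphi^{\tilde\sigma}f=(\varphi f)^{\tilde\sigma}$ for all morphisms $f$ with domain $x$, and admissibility gives $\tilde\sigma=\sigma$ on $F(z)$. Hence $\sigma\mapsto\tilde\sigma$ preserves products and the identity, so $\tilde\sigma\in B$.

\smallskip\noindent{\sl Step 2: Transitivity.}
Suppose that $\varphi,\psi\in E(x)$ agree on all morphisms with codomain less than $z$. The rule $\alpha:\varphi f\mapsto\psi f$, for $f\in\Hom(x,z)$, is a bijection between two $\Aut z$-invariant subsets $\Sigma$ and $\Sigma'$ of $F(z)$. It commutes with $\Aut z$ and preserves boundaries.

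Extend $\alpha$ to a permutation $\sigma$ of $F(z)$ as follows. Send each element of $\Sigma'\setminus\Sigma$ to its first iterate under $\alpha^{-1}$ which lies outside $\Sigma'$, and fix all elements outside $\Sigma\cup\Sigma'$. Then $\sigma$ is admissible, and $\varphi^{\tilde\sigma}$ agrees with $\psi$ on all morphisms with codomain at most $z$. By induction on $z$, the group $B$ is transitive on $E(x)$.

\smallskip\noindent{\sl Step 3: Fullness.}
Let $\theta:E(x)\to E(y)$ be a $B$-map, let $\varphi\in E(x)$, and let $\psi=\theta(\varphi)$. By transitivity, it is enough to show that $\psi$ lies in the set $\Sigma=\{\varphi f\mid f\in\Hom(x,y)\}$.

Suppose that it does not. Choose $\psi'\in F(y)$ with the same boundary as $\psi$, such that the values of $\psi'$ on $\Aut y$ are distinct and are not taken by $\varphi$ or $\psi$. The orbits of $\psi$ and $\psi'$ under $\Aut y$ are regular, and are disjoint from each other and from $\Sigma$. Let $\sigma$ transpose $\psi a$ and $\psi'a$ for each $a\in\Aut y$, fixing the rest of $F(y)$. Then $\sigma$ is admissible and fixes $\Sigma$ pointwise. Hence $\tilde\sigma$ fixes $\varphi$ but moves $\psi=\theta(\varphi)$, a contradiction.
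\end{proof}

\section{The proofs of Theorem~\ref{main} and Corollary~\ref{apps}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\widehat\Gamma$. The two forms of (a) are equivalent, since the subgroups of the groups $N_G(M)/M$ with $M$ open are precisely the sections $W/M$ with $M$ open.

Assume (a). Then (b) and (d) follow from Theorem~\ref{sections} and Lemma~\ref{rigid}(a). For (c), take $B$ as in Proposition~\ref{catprop}, realise it as a rigid section $W/L$ with $L$ open, and apply Lemma~\ref{rigid}(c). For (e), take $P$ in Theorem~\ref{sections} to be free profinite of rank $2$. The epimorphism $W\to P$ splits, so $P$ embeds in $G$.

Conversely, (c) implies (b), since a group is a category with one object, and (b) clearly implies (a). Each of (d) and (e) implies that $G$ involves every symmetric group, and hence implies (a).

For the last assertion, realise $P\times\prod_{i\in I}S_3$ as a rigid section of $G$, where $I$ is finite or countable. This group has $2^{|I|}$ mutually non-conjugate subgroups $U=\prod_{i\in I}U_i$, where each $U_i$ is $\langle(1,2)\rangle$ or $S_3$, and each $U$ has normaliser $P\times U$. By Lemma~\ref{rigid}(a), their inverse images $M$ are mutually non-conjugate in $G$ and satisfy $N_G(M)/M\cong P$. If $P$ and $I$ are finite, these subgroups can be taken to be open, and $|I|$ can be arbitrarily large.
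\end{proof}

\begin{proof}[Proof of Corollary~\ref{apps}]
(a) Pyber and Shalev~\cite{PS} proved that a finitely generated group whose subgroup growth is not bounded by an exponential function involves every finite group.

(b) Let $\Gamma$ be the extended mapping class group. Masbaum and Reid~\cite{MR} showed, using quotients of Lie type, that it involves every finite group. For $g\ge3$, Ivanov~\cite{Iva} showed that each isomorphism between subgroups of finite index in $\Gamma$ is induced by conjugation in $\Gamma$. Such a subgroup $M$ has trivial centraliser, since it contains a power of each Dehn twist. Hence ${\rm Out}\,M\cong N_\Gamma(M)/M$, and non-conjugate subgroups of finite index are non-isomorphic. Now apply Theorem~\ref{main}(b).

(c) This is the equivalence of (a) and (b) in Theorem~\ref{main} for the absolute Galois group of $K$, by Example~3 in \S\ref{permcats}.

(d) The absolute Galois group of $\mathbb Q$ is countably based, and hence so are all its sections. It maps onto every symmetric group, so Theorem~\ref{main}(d) gives the converse.

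(e) Apply Theorem~\ref{main}(c) to Examples~1 and~3 in \S\ref{permcats}.
\end{proof}

\begin{rema}
Exponential growth would not suffice in Corollary~\ref{apps}(a). The free pro-$p$ group of rank $2$ has exponential subgroup growth~\cite[Ch.~3]{LS}, and all its finite sections are $p$-groups.
\end{rema}

\begin{rema}
By Theorem~\ref{main} and~(\ref{simplefact}), a group has the FARP if and only if any given subgroup of finite index has it. Moreover, if $\mathfrak C$ has the FARP and $\mathcal O$ is a finite connected object with trivial automorphism group, then every finite group is the full automorphism group of a finite connected cover of $\mathcal O$. To see this, let $U=N_G(U)$ be the open subgroup of $G=\widehat\Gamma$ corresponding to $\mathcal O$, and let $\Delta$ be its core. Theorem~\ref{sections} gives a rigid section $W/L\cong A$ of $U$, with $L$ open and $L\Delta=U$. Then $N_G(L)$ normalises $U$, so it lies in $U$ and equals $W$.
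\end{rema}

\begin{rema}
Theorem~\ref{main}(e) gives a form of the Tits alternative: every profinite group $G$ either contains the free profinite group $\widehat F_2$, or satisfies a law $w=1$ for some non-identity $w\in\widehat F_2$. Indeed, if $G$ does not contain $\widehat F_2$, then it fails to involve some $A_n$ with $n\ge5$. By~(\ref{simplefact}), no cartesian power of $G$ involves $A_n$. Thus $\widehat F_2$ does not embed in such a power, so the kernels of the homomorphisms $\widehat F_2\to G$ have a non-trivial intersection. Abstract free subgroups of profinite groups with large alternating composition factors were obtained earlier by Ab\'ert~\cite{Abe}.
\end{rema}

\end{document}
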